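\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Do}{\mathsf{D}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hG}{\widehat G}
\newcommand{\hS}{\widehat S}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}
\title{The inverse Davenport problem for $C_2\oplus C_{2m}\oplus C_{2mn}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimal zero-sum sequences of maximal length over a finite abelian group of rank two are known, by a theorem of Schmid and the proof of Property~B. We extend this classification to a two-parameter family of groups of rank three: we determine all such sequences over $C_2\oplus C_{2m}\oplus C_{2mn}$ for $m\ge4$ and $n\ge1$. The result is unconditional, and an example shows that it fails for $m=3$.
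\end{abstract}

\section{Introduction}

Davenport's constant $\Do(G)$ of a finite abelian group $G$ is the largest length of a minimal zero-sum sequence over $G$. It has its origin in the arithmetic of number fields; see \cite{GG,GH} for background. Computing $\Do(G)$ is the direct problem, and describing the sequences that attain this length is the inverse problem.

For groups of rank two, Schmid \cite{S1} solved the inverse problem under the hypothesis that $C_m^2$ has Property~B. The hypothesis was removed by Gao, Geroldinger and Grynkiewicz \cite{GGG} and Reiher \cite{R}. Little is known in higher rank. Schmid \cite{S2} treated $C_2^2\oplus C_{2n}$, and Chen and Savchev \cite{CS} treated $C_2^4\oplus C_{2n}$ for large odd $n$. In both families only one invariant factor is unbounded. According to the recent account in \cite{GQW}, a full characterization for further groups, apart from some small ones, is unknown and seems out of reach of the available methods.

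Here we consider $C_2\oplus C_{2m}\oplus C_{2mn}$. The Davenport constant of these groups is known, and other direct problems for them were studied by Girard and Schmid \cite{GS}. We solve the inverse problem for all $m\ge4$ and all $n$ (Theorem~\ref{main}). Together with \cite{S1,S2}, this settles the inverse problem for $C_2\oplus K$ for every group $K$ of rank at most two, unless $K$ has rank two and its smaller invariant factor is $4$ or $6$. These two cases, $m=2$ and $m=3$, are not solved here.

We use the Inductive Method with the subgroup $2G$, and the classification in rank two is the main input. Exchanging terms between blocks is the technique of \cite{S1,GGG,S2}. The identity in the proof of Lemma~\ref{classes} goes back to van Emde Boas \cite{EB}. Describing sequences by lifts that satisfy an inequality is in the spirit of the theorem of Savchev and Chen for cyclic groups \cite{SC}.

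\section{Notation and terminology}

We follow \cite{GG,GH}. Intervals $[a,b]$ consist of integers, and $C_n$ is a cyclic group of order $n$. A sequence over an abelian group is an element of the free abelian monoid over it, written multiplicatively. Its length is $|S|$ and its sum is $\s(S)$. A \emph{subsum} of $S$ is the sum of a possibly empty subsequence. A non-empty sequence with sum zero is a minimal zero-sum sequence (mzss) if no non-empty proper subsequence has sum zero. An mzss of length $\Do(G)$ over $G$ is called an ml-mzss. Homomorphisms are applied to sequences term by term.

Unless stated otherwise, $m\ge4$, $n\ge1$, and
\[G\cong C_2\oplus C_{2m}\oplus C_{2mn},\qquad H=2G\cong C_m\oplus C_{mn}.\]

\section{Formulation of result}

The first definition collects the data that occur in the classification in rank two.

\begin{definition}
A \emph{frame} is a generating pair $(u,v)$ of $H$, together with $a,b\in\N$ satisfying $a+b=n+1$, that is of one of the following kinds.
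\begin{itemize}
\item \emph{Free:} $\ord u=am$ and $|H/\la u\ra|=bm$.
\item \emph{Bounded:} $b\ge2$, $\ord v=mn$, $mu\ne0$, and $mu=mv$ if $a>1$.
\end{itemize}
We put $A=2am$ and $B=2bm$. Let $\hG=\Z g\oplus\Z h\oplus\la e\ra\cong\Z^2\oplus C_2$. A \emph{chart} is an epimorphism $\pi:\hG\to G$ together with a frame such that $u=\pi(2g)$ and $v=\pi(2h)$. The \emph{level} of an element of $\hG$ is its $h$-coefficient.
\end{definition}

\begin{definition}
A sequence over $\hG$ of length $A+B$ is \emph{admissible} if it equals $TW$, where $T$ is as in one row of the table and $W$ is any sequence over the set in that row. Here $t\in e+\Z g$, the elements $f,f'$ have level one and $f-f'\in e+\Z g$, and $z$ has level two. In S9 and S10 we require $z\in2h+\Z g$. Moreover, if $g+e$ occurs in $T$, any even number of copies of $g$ may be replaced by copies of $g+e$.
\[
\begin{array}{l|l|l}
 & T & \text{terms of }W\\ \hline
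\text{S1}& g^{A-1}t & h+\la g,e\ra\\
\text{S2}& g^{A-2}t(g-t)\ \text{ or }\ g^{A-2}t((1-A)g-t) & h+\la g,e\ra\\
\text{S3}& g^{A-2}(g-f) & \{f\}\cup(f'+\Z g)\\
\text{S4}& g^{A-2-2j}(g+e)^{2j}(g-f) & \{f,\ f+e,\ f+e\pm g\}\\
\text{S5}& g^{A-3}(f-f')(g-f) & \{f,\ f+g,\ f',\ f'+g\}\\
\text{S6}& g^{A-2}(f-f')(g-f)z & \{f,\ f'\}\\
\text{S7}& g^{A-3}(g-f-f') & \{f,\ f+g,\ f'\}\\
\text{S8}& g^{A-4}(g-f)(g-f') & \{f,\ f+g,\ f'\}\\
\text{S9}& g^{A-2}(g-f-f')z & \{f,\ f'\}\\
\text{S10}& g^{A-3}(g-f)(g-f')z & \{f,\ f'\}\\
\text{S11}& g^{A-3}(g-f)(g-f')(f+f'-g) & \{f,\ f'\}
\end{array}
\]
\end{definition}

\begin{theorem}\label{main}
Let $G\cong C_2\oplus C_{2m}\oplus C_{2mn}$ with $m\ge4$ and $n\ge1$. A zero-sum sequence $S$ over $G$ is a minimal zero-sum sequence of maximal length if and only if it has one of the following forms.
\begin{enumerate}
\item $S=q(w-q)w^{-1}V$, where $V$ is an ml-mzss over a subgroup $K\cong C_{2m}\oplus C_{2mn}$, $w\mid V$, and $q\in G\setminus K$.
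\item $S=e_0V$, where $e_0\in G\setminus2G$ has order two and the image of $V$ is an ml-mzss over $G/\la e_0\ra\cong C_{2m}\oplus C_{2mn}$.
\item $S=\pi(g^{A-2}h^{B-2}q_1q_2q_3q_4)$, where $\pi$ is a chart, $q_1,\dots,q_4\in e+\la g,h\ra$, and
\[-\pi(q_1+q_i)\notin\pi([0,A-2]g+[0,B-2]h)\qquad\text{for }i\in[2,4].\]
\item $S=\pi(\hS)$, where $\pi$ is a chart and $\hS$ is admissible. If the frame is bounded, then in addition
\begin{equation}\tag{$*$}
\begin{gathered}\s(\hS)=(A-2m)g+Bh,\text{ and}\\ \text{every subsum of $\hS$ in $2\hG$ has $g$-coefficient less than $A$.}\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

The forms overlap. Forms (1) and (2) are made explicit by Theorem~\ref{ranktwo}. For $n=1$ every frame is free, so $(*)$ does not occur. In that case, taking $2g+e$, $2g+h+e$, $-g+2h+e$, $-g-h+e$ for the $q_i$ in (3) gives an ml-mzss in which no term occurs more than $2m-2$ times. Thus the direct analogue of Property~B fails.

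The theorem is false for $m=3$ and $n\ge2$. Let $e_0,h_0,g_0$ be a basis with orders $2,6,6n$, and put
\[q_1=h_0,\quad q_2=h_0+e_0+2g_0,\quad q_3=-2h_0+e_0-g_0,\quad S=g_0^{6n-3}(q_1q_2q_3)^3.\]
The subsequences of $(q_1q_2q_3)^3$ with sum in $\la g_0\ra$ are the powers $(q_1q_2q_3)^j$, with sums $jg_0$. Hence $S$ is an ml-mzss. All multiplicities are divisible by $3$, which rules out (1)--(3). It also rules out S3--S11, since levels are defined modulo $6$ on $G$. In S1 or S2, the relation $g_0=q_1+q_2+q_3$ would force $\pi(T)=q_i^3q_j^3$ with $i\ne j$. Then $2q_i=2q_j$, which is false.

\section{Proof of the result}

\subsection{Known results}

\begin{theorem}[{\cite{EB,R}; see \cite[Section 2]{GS}}]
For all $m,n\in\N$ we have $\Do(C_2\oplus C_{2m}\oplus C_{2mn})=2m+2mn$.
\end{theorem}

A zero-sum sequence $U$ over $H$ \emph{fits} a frame if
\[U=u^{am-1}\prod_{i=1}^{bm}(v-x_iu),\]
where in the bounded case $x_i\ge0$ and $\sum x_i=m-1$. The following is \cite[Theorem 3.2]{S1}, which is unconditional by \cite{GGG,R}.

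\begin{theorem}\label{ranktwo}
For $m\ge2$, the ml-mzss over $H\cong C_m\oplus C_{mn}$ are the sequences that fit some frame. Their length is $D=m+mn-1$.
\end{theorem}

Indeed, free frames give the first type in \cite{S1}. The second type, with $a=s$, gives a bounded frame, except when $s=n$, or $s=1$ and $mg_1=0$; in these cases the frame is free.

\subsection{The listed sequences are minimal}

All of them have length $2m+2mn$, and (1) and (2) are clearly minimal. For a chart we have $\ker\pi\subset2\hG$, since $|\hG/2\hG|=|G/2G|$.

Consider (3). The sequence $u^{am-1}v^{bm-1}$ is zero-sum free, hence so is $\pi(g^{A-2}h^{B-2})$. A zero-sum subsequence of $S$ contains an even number of the $q_i$. So it or its complement contains none of them, or exactly $q_1$ and one other. Minimality follows.

Consider (4). The terms of $\hS$ have total level $B$, and every subsum has level in $[-2,B+2]$. We claim that a non-empty subsequence with sum in $\Z g$ has sum $yg$ with $0<|y|<A$. Replacing copies of $g$ by $g+e$, as allowed, creates no new subsums of a given length, so we may disregard this. The claim is clear for S1 and S2. In S4, the term $g-f$ and one term of $W$ contribute $g$, or else one of $e,g+e,2g+e$. In the latter case they are accompanied by an odd number of copies of $g+e$, hence by between $1$ and $A-3$ further terms. In the other rows, the terms other than $g$, if any, contribute $jg$, where
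\[j=1\ \text{(S3, S6, S9)},\qquad j\in[1,2]\ \text{(S5, S7, S10, S11)},\qquad j\in[1,3]\ \text{(S8)}.\]
This proves the claim.

Let a subsequence of $\hS$ have sum $yg+\ell h\in\ker\pi$. If the frame is free, then $\ell\in\{0,B\}$. Passing to the complement we may assume $\ell=0$. Then $A\mid y$, so the subsequence is empty. If the frame is bounded, then $y=2jm$, and $(*)$, applied also to the complement, gives $j\in[0,a-1]$. Hence $\ell\equiv-2jm\pmod{2mn}$. It follows that $(j,\ell)$ is $(0,0)$ or $(a-1,B)$, and the subsequence or its complement is empty.

\subsection{Maximal sequences over $H$}

If $U$ fits a frame, we call $u$ a \emph{base} of $U$. The \emph{upper values} are the elements of $v+\la u\ra$ in the free case, and those of $v-[0,m-1]u$ in the bounded case. Free frames with the same $u$ and the same upper values are identified; then $U$ and $u$ determine the frame. The \emph{level} of $\eta\in H$ is its image in $H/\la u\ra=\Z/m'\Z$, where $v\mapsto1$. Note that $m\mid m'$.

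Distinct upper values are incongruent modulo $mH$, unless the frame is free with $a=n>1$. The upper terms of $U$ are never all equal. In a bounded frame we have $\ord u\ge2m$, and $v$ occurs at least $(b-1)m+1$ times in $U$, with equality only if all $x_i\le1$.

We call $U$ \emph{special} if it has more than one base.

\begin{lemma}\label{special}
An ml-mzss $U$ with base $u$ is special if and only if $U=u^{am-1}u'^{\,a'm-1}Z$, where $u'\neq u$ and all terms of $Z$ are congruent to $u+u'$ modulo $mH$. Then $Z=w^{km+1}$, the bases are $u$ and $u'$, and $w$ is the only value that is upper for both. If $k\ge1$, then $w=u+u'$, at least one of the two frames is bounded, and each bounded one has $v=w$ and all $x_i\le1$.
\end{lemma}

\begin{proof}
If $u$ and $u'$ are bases, then all other terms are upper for both, hence congruent to $u+u'$. Conversely, let $U$ have the stated form, with $|Z|=km+1$.

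If the frame is free and $b=1$, then $a'=1$ and $Z=u-(m-1)u'$, and $U$ fits $(u',u)$. If it is free and $a=1$, then all terms of $Z$ equal $w=u+u'$, and $U$ fits $(u',w)$, which is bounded if $k\ge1$. If it is bounded, then $\sum x_i=m-1$ leaves two possibilities. Either $u'=v$ and $Z=v-(m-1)u$; then $U$ fits $(u',u)$, which is free if $a=1$. Or $u'=v-u$, $a'=1$ and $Z=v^{km+1}$; then $U$ fits $(u',v)$, which is free if $mu=mv$.

A common upper value is congruent to $w$. It equals $w$, because $a=a'=n>1$ is impossible.
\end{proof}

We speak of \emph{type I} if $k=0$, and of \emph{type II} otherwise, and we keep the letters $u',a',w$. By the lemma, $U$ is of type I if all upper terms but one are equal. It is also special if the upper terms take only two values $u'$ and $u'+u$. We call $U$ \emph{exceptional}, for a given frame, if the frame is bounded, $mu=mv$, and all $x_i\le1$. Then $U$ also fits a free frame with base $v-u$.

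\begin{lemma}\label{adjacent}
Let $U=Cw_1w_2$ and $U'=Cw_1'w_2'$ be distinct ml-mzss over $H$. Then they fit a common frame in which $w_1,w_2,w_1',w_2'$ are upper. They are not both special, so this frame is unique.
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be bases of $U$ and $U'$. Both occur in $C$. If they are congruent modulo $mH$, they are therefore equal. In that case their multiplicities are congruent modulo $m$ and differ by at most two, so they are equal, and no exchanged term is $u$. Free frames now agree. Bounded frames with $v\ne v'$ would require $v^2$ to be replaced by $(v-u)^2$, which is impossible.

Otherwise, take coordinates modulo $mH$ with $u=(1,0)$ and $u'=(0,1)$. The terms of $U$ other than $u$ have second coordinate $1$, and the terms of $U'$ other than $u'$ have first coordinate $1$. So $C=u^iu'^jZ$, where all terms of $Z$ are congruent to $(1,1)$.

If $w_1=u$ and $u'\notin\{w_1',w_2'\}$, then $w_2$ has first coordinate $1$. By Lemma~\ref{special}, $u'$ is a base of $U$, and we are in the first case. The symmetric situation is the same. If $w_1=u$ and $w_1'=u'$, then comparing coordinates gives $w_2-u'=w_2'-u\in mH\setminus\{0\}$. Then $a=a'=n>1$, and $C$ is too long. Finally, let $u\notin\{w_1,w_2\}$ and $u'\notin\{w_1',w_2'\}$. Then $|Z|\ge m-1$ and $b,b'\ge2$. The frames are not both free, since then $u$ and $u'$ would generate $H$ and have order $m$. Say the first is bounded. Then $\sum x_i=m-1$ forces $u'=v-u$, $a'=1$, and all other upper terms of $U$ to be $v$. Again $u'$ is a base of $U$.

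Suppose both sequences are special, with common base $u$ and second bases $u_1,u_2$. If $u_1=u_2$, then $U=U'$. Otherwise $u_1\equiv u+u_2$ and $u_2\equiv u+u_1$ modulo $mH$, which is absurd.
\end{proof}

For $E\mid U$, we say that $\eta\in H$ is \emph{cancelled} if $-\eta$ is a subsum of $E^{-1}U$. Let $X(E)$ be the set of elements that are not cancelled. It is invariant under $\eta\mapsto\s(E)-\eta$.

\begin{lemma}\label{X}
Let $U$ fit a frame, let $E\mid U$ contain exactly $\alpha$ copies of $u$, and let $\eta\in X(E)$.
\begin{enumerate}
\item Let $\eta=yu$. If the frame is free, then $\eta\in[1,\alpha]u$. If it is bounded, $y\in[\alpha+1-am,am]$ and $v^3\nmid E$, then $y\in[1,\alpha]$, or else $U$ is exceptional and $v^2\mid E$.
\item Let the frame be bounded, $|E|=3$ and $\alpha\le1$. Let $\eta$ have level one and not be upper. Then $\eta\in u+\la v\ra$. If $\alpha=0$, then $E=v^3$; if moreover $\eta=u+v$, then $U$ is exceptional.
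\item Let $U$ be non-special and $E=u^2w_1$, where $w_1$ is a most frequent upper term. Then $\eta\in\{u,2u,w_1,u+w_1\}$.
\item Let $E=uw_1w_2$ with $w_1,w_2$ upper, and let $\eta-du\in X(E)$ for some $d\in[1,am-1]$. Then $\eta$ has level one, unless $U$ is exceptional and $w_1=w_2=v$.
\item Let $U$ be of type I, and write $\eta\equiv\chi(\eta)u+\chi'(\eta)u'$ modulo $mH$. If $E=uu'w$, then $\chi(\eta)=1$ or $\chi'(\eta)=1$. If $E=u'^2w$, then $\chi'(\eta)\in\{1,2\}$. If $E=uu'^2$, then $\chi'(\eta)=1$, or $\eta$ is congruent to $u$ or $2u'$.
\item Let the frame be bounded and $E=u^2w_1$ with $w_1$ upper. If $\eta$ has level zero, then $\eta\in\{u,2u\}+mH$. If $u+\mu$ and $2u-\mu$ lie in $X(E)$ for some $\mu\in mH\setminus\{0\}$, then $w_1=v-(m-1)u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a bounded frame write $mu=cmv$ with $c\in[1,n-1]$. For $\ell\in\{0,1\}$ and $\mu\in mH\setminus\{0\}$ we have:
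\begin{equation}\label{help}
-\ell v-\mu\ \text{ is a subsum of }\ u^{(a-1)m}v^{(b-1)m-\ell}.
\end{equation}

(1) The values $y\in[\alpha+1-am,0]$ are cancelled by copies of $u$. In the bounded case, for $y\in[\alpha+1,am]$ use $\eta+(am-y)u+(b-c)mv=0$.

(2) Write $\eta=v-xu+\mu$ with $x\in[0,m-1]$ and $0\ne\mu\in mH$. By \eqref{help}, $\eta$ is cancelled unless $\alpha=1$ and $x=m-1$, or $E=v^3$ and all $x_i\le1$. In the latter case, if $x\le m-2$, a spare $u$ and a term $v-u$ replace the missing $v$. Hence $x=m-1$. For $\eta=u+v$, the relation $\eta+(am-1)u+((b-c)m-1)v=0$ forces $c=1$.

(3) Let the frame be free. If $\eta$ has level $0$ or $1$, use (1) and the symmetry of $X(E)$. Otherwise there is $i\in[1,bm-2]$ such that $\eta$ plus any $i$ upper terms of $E^{-1}U$ lies in $\{u,2u\}$. So these terms take at most two values, differing by $u$. As $w_1$ is among them, $U$ is special, a contradiction.

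Let the frame be bounded. Then $w_1=v$, at least two $x_i$ are positive, and some $x_i\ge2$. Write $\eta=yu+\ell v$ and $\s(E)-\eta=y'u+\ell'v$ with $y,y'\in[3-m,2]$ and $\ell,\ell'\in[1,mn]$. If $y\le0$, discard at most $1-y$ upper terms whose $x_i$ have sum at least $2-y$. The remaining terms yield the subsums $-yu+iv$ for all $i\in[0,mn-2+y]$. So $\ell\le1-y$. Thus $y=0$ gives $\eta=v$, and by symmetry $y=2$ gives $\eta=2u$. If $y<0$, then $y'=2-y-m<0$ and $\ell+\ell'\in[2,m]$, whereas $\ell+\ell'\equiv1\pmod m$. If $y=1$, always use one term with $x_i>0$ and discard another. This yields $-u+iv$ for $i\in[1,mn-2]$, so $\eta\in\{u,u+v\}$.

(4) The cancelled elements form a union of progressions of difference $u$ and length $am-1$. Hence $\eta-u\in X(E)$. Since $u$ and $\s(E)-\eta$ also lie in $X(E)$, the sequence $u(\eta-u)(\s(E)-\eta)E^{-1}U$ is an ml-mzss. By Lemma~\ref{adjacent}, either $\eta-u$ is upper, or $w_1w_2$ is exchanged non-trivially in a second frame. In the latter case $w_1=w_2=w$. The second frame is not bounded, since there $w^2=v^2$ cannot be exchanged. So $U$ is exceptional.

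(5) Every element of $mH$ is a subsum of $u^{(a-1)m}u'^{(a'-1)m}$. It therefore suffices to list the subsums of $E^{-1}u^{m-1}u'^{\,m-1}w$ in $H/mH$.

(6) By \eqref{help}, $-xu+\mu$ is cancelled for $x\in[0,m-3]$ and $\mu\in mH$. If $E^{-1}U$ contains $v-u$, add it to $u+\mu$. If it contains $v-xu$ with $x\ge2$, add this term and $(x-2)u$ to $2u-\mu$. The result $v\pm\mu$ is cancelled by \eqref{help}.
\end{proof}

\subsection{Decompositions}

From now on $S$ is an ml-mzss over $G$, so $|S|=2D+2$. A \emph{class} is a coset of $H$ in $G$.

\begin{lemma}\label{classes}
No term of $S$ lies in $H$. Exactly four classes contain an odd number of terms, and these classes have sum zero.
\end{lemma}

\begin{proof}
Let $k$ terms lie in $H$, and pair off the other terms within their classes. The $r$ remaining terms lie in distinct non-zero classes with sum zero, so $r\in\{0,3,4,7\}$. Since $S$ cannot be split into $D+1$ non-empty parts with sums in $H$, counting leaves only $(k,r)=(0,4)$ and $(k,r)=(1,7)$.

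In the second case, the seven terms split in seven ways into a triple and a quadruple with sums in $H$. This gives seven ml-mzss over $H$ with $D-2$ common terms. Some homomorphism $H\to\Z/m\Z$ maps all fourteen sums to $1$. Indeed, if the seven sequences are not all equal, take the level for a non-special one and use Lemma~\ref{adjacent}. If they are equal, note that any two terms of an ml-mzss are mapped to $1$ by some such homomorphism. But the sums of the seven triples add up to three times the sum of the seven terms. This gives $7\equiv6\pmod m$, a contradiction.
\end{proof}

We call these four classes \emph{odd} and the other three non-zero classes \emph{even}. A \emph{standard decomposition} splits $S$ into a quadruple $Q=q_1q_2q_3q_4$, with one term from each odd class, and $D-1$ pairs, each within a class. A class is \emph{occupied} if it contains a pair, and \emph{constant} if all its terms are equal. We also allow $Q$ and one pair from an even class to be rearranged into two triples with sums in $H$.

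The parts of a decomposition are its \emph{blocks}. Their sums form an ml-mzss $U$ over $H$. We say that \emph{$U$ is constant} if it is the same for all decompositions. The following observation is used throughout.
\begin{quote}
If some blocks of a decomposition have sums $E\mid U$, then every non-empty proper subsequence of their product with sum in $H$ has its sum in $X(E)$.
\end{quote}
A \emph{core} is a subsequence $xyq_iq_j$ with sum in $H$, where $x$ and $y$ lie in different even classes.

Fix a standard decomposition and a non-zero class $\kappa$. Then $Q$ splits in exactly one way into two parts with sums in $\kappa$. The \emph{list} of $\kappa$ consists of these two sums, its \emph{virtual} members, and of the terms of the pairs in $\kappa$, its \emph{real} members. The pairs and $Q$ are the edges of a perfect matching of the list. Conversely, each perfect matching of the list gives a decomposition. A \emph{switch} rematches a \emph{couple}, that is, two edges of one list. All decompositions are connected by switches.

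A couple is \emph{rigid} if neither of its two switches changes $U$. This holds if and only if three of its four members are equal. All couples of a list are rigid if and only if all its members but at most one are equal; then we call the list rigid.

By Lemma~\ref{adjacent}, a non-rigid couple has a \emph{base}: a base of $U$ for which all six sums of two of its members are upper. The two switches cannot have different bases, since then both edges would have sum $w$, and $w^2$ cannot be exchanged in the bounded frame of Lemma~\ref{special}.

\begin{lemma}\label{K}
Let a standard decomposition have $U$ of type I and $\s(Q)=w$. Suppose that two even classes contain pairs with sum $u$, and that the third contains two pairs $hh$ with $2h=u'$. Then the couple formed by $Q$ and $hh$ is rigid.
\end{lemma}

\begin{proof}
Let $xx'$ and $x_2x_2'$ be the two pairs. In the couple formed by $xx'$ and $Q$, all six sums have $\chi=1$. So $\chi(2x)=1$, and likewise $\chi(2x_2)=1$. If the assertion fails, a switch gives a non-special sequence with base $u$ in which $u'$ is a most frequent upper term. Lemma~\ref{X}(3) and $\chi(2(x+x_2+h))=2$ give $x+x_2+h\in\{u,u+u'\}$. Passing to $x',x_2'$ if necessary, we may assume $x+x_2+h=u$.

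Let $\rho$ be a virtual member of the list of $h$, and write $h+\rho=u'+yu$. Then $x+x_2+\rho=(1+y)u\in X(u^2w)$. If the frame is free, both values of $y$ may be taken in $\{0,1\}$, and their sum is $1$ modulo $m$. If it is bounded, they are non-positive with sum $1-m$, and Lemma~\ref{X}(1) applies to the larger one. In either case one of them is $0$. Thus $\rho=h$, a contradiction.
\end{proof}

A frame is \emph{common} if the sequences $U$ of all decompositions fit it.

\begin{lemma}\label{common}
If there is no common frame, then $S$ has form (3) or (4).
\end{lemma}

\begin{proof}
There is a chain of standard decompositions $\mathcal D_0,\dots,\mathcal D_k$, linked by switches that preserve $U$, such that $\mathcal D_0$ and $\mathcal D_k$ have non-rigid couples with different bases $u$ and $u'$. So $U$ is special. Choose $k$ minimal, and let $Q_i$ be the quadruple of $\mathcal D_i$.

\emph{Step 1: $k=0$.} Suppose $k\ge1$. Each step of the chain changes one term of the quadruple. The list of that class and its matching stay the same. In each other list one virtual member $\zeta$ becomes $\zeta'\ne\zeta$.

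Let $\{p,p'\},\{\rho,\zeta\}$ be a non-rigid couple of $\mathcal D_0$ with base $u$. It cannot acquire the base $u'$, since then $p+p'=p+\rho=p'+\rho=w$. So it becomes rigid, and $\zeta'\in\{p,p'\}$. Hence $\s(Q_1)=\rho+\zeta'$ is upper for $u$, and $\{\s(Q_0),\s(Q_1)\}=\{u',w\}$. Likewise $\{\s(Q_{k-1}),\s(Q_k)\}=\{u,w\}$. Thus $k\ge2$, all lists of $\mathcal D_1$ are rigid, and the first two steps take place in different classes.

The couple of the second step has members $r,r,y$, which are terms of $S$ with $y\ne r$, and a fourth member $r$, the sum of three terms of $Q_1$. In $\mathcal D_0$ the fourth member is different, so there the couple is non-rigid, with base $u$. Therefore $\{\s(Q_1),\s(Q_2)\}=\{2r,r+y\}=\{u',w\}$. By the same argument $\mathcal D_2$ has a non-rigid couple. So $k=2$, a contradiction.

\emph{Step 2: the position of the two couples.} Suppose that non-rigid couples with bases $u$ and $u'$ are disjoint. After a non-trivial switch of one of them, the sequence has a single base. So both edges of the other have sum $w$, and vice versa. This is impossible in type I. In type II, a non-rigid couple for the bounded frame has no edge with sum $w$; so it is disjoint from the other couple, and this is impossible too.

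Hence $U$ is of type I, and the couples share the block with sum $w$. It also follows that two pairs with sum $u$ in one class consist of four equal terms. The same holds for $u'$.

No list has edges with all three sums $u,u',w$. Indeed, the first two would form a rigid couple, say $\{x,x\},\{x,y\}$ with $2x=u$. If $\{c,c'\}$ is the third edge, then $x+c$ and $x+c'$ are upper for both bases. Thus $u+w=2w$, which is false. Consequently $\s(Q)=w$, and $Q$ forms non-rigid couples with a pair $xx'$ of sum $u$ in a class $\kappa$, and with a pair $yy'$ of sum $u'$ in a class $\kappa'\ne\kappa$.

Let $pp'$ be a pair with sum $u$. Suppose that $Q=RR'R''$, where $\rho=\s(R)$ lies in the class of $p$ and $\s(R')\in\kappa'$. We claim that $p=p'=\rho$. Switch non-trivially to $yR'$ and $y'RR''$, say. The sequence is now non-special. So three of $p,p',\rho$ and $\zeta=y'+\s(R'')$ are equal. If $\zeta\in\{p,p'\}$, then $\rho+\zeta$ is upper for both bases and equals $w$, so the switch was trivial. This proves the claim.

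Such a factorization of $Q$ exists unless both classes are even, and the same claim holds with $u$ and $u'$ interchanged. Thus $\kappa$ and $\kappa'$ are even, and every pair in an odd class is of the form $q_iq_i$. Let $\kappa''$ be the third even class.

\emph{Step 3: pairs in odd classes.} Suppose that $2q_1=u$, where $q_1+q_2\in\kappa$ and $q_1+q_3\in\kappa'$. We may assume that $r=x'+q_1+q_2\notin\{u,w\}$ and $s=y+q_2+q_4\notin\{u',w\}$. The core $xyq_1q_4$ has sum $\eta=2u+s-r\in X(uu'w)$. By Lemma~\ref{X}(5), $r\equiv u$ or $s\equiv u'$ modulo $mH$.

In the first case $a'=n>1$ and $s=u'-iu$ with $i\in[1,m-2]$. Then $\eta+(i-1)u=u'+(u-r)$ is cancelled by copies of $u'$, a contradiction. In the second case $a=n>1$ and $r=u-ju'$ with $j\in[1,m-2]$. Then $\eta+(m-1-j)u'=u+s+(m-1)u'$ is cancelled by copies of $u$, unless $s=(1-m)u'$. Thus
\begin{equation}\label{odd}
a=n>1,\qquad s=(1-m)u',\qquad mu'\ne0.
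\end{equation}

\emph{Step 4.} By symmetry assume $a\ge a'$. By Step 3, no pair with sum $u'$ lies in an odd class. Suppose that one, $y_2y_2'$, lies in $\kappa''$, and put $p=y+y_2$. The elements $p+x$ and $p+x'$ lie in $X(uu'^2)$ and have the same $\chi$. Their values of $\chi'$ add up to $\chi'(2p)=2$. By Lemma~\ref{X}(5), both values are $1$, and $\chi'(p+\rho)\in\{1,2\}$ for each virtual member $\rho$ of $\kappa$. Hence $x'+\rho=u+(p+\rho)-(p+x)$ is congruent to $u$ or $w$. As $a'\le a$, it equals $u$ or $w$. This holds for both choices of $\rho$, contradicting non-rigidity.

So all pairs with sum $u'$ lie in $\kappa'$ and equal $hh$ for one element $h$. By Lemma~\ref{K}, $\kappa''$ is unoccupied. If no odd class is occupied, then $S=g^{2am-2}h^{2a'm-2}Q$ with $2g=u$. This is form (3).

Otherwise, let $g=q_1$ be repeated. By \eqref{odd}, $q_2+q_4=(1-2m)h$ and $q_3=g+h$. It follows, again by \eqref{odd}, that no other odd class is occupied. Write $x+g+q_2=u-ju'$ and $x'+g+q_2=u-j'u'$ with $j,j'\in[0,m-1]$. Then $e=q_2+(j+j')h$ has order two, and
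\[x,x'=g\pm(j'-j)h+e,\qquad q_2=-(j+j')h+e,\qquad q_4=(1-2m+j+j')h+e.\]
If $\kappa$ contains more than one pair, then all its terms are equal and $j=j'$. Thus $S$ is as in S2, for the bounded frame $(u',u)$, with $T=h^{2m-2}q_2q_4$. The $h$-coefficients of any two terms involving $e$ have non-positive sum, so $(*)$ holds.
\end{proof}

\subsection{Sequences with a common frame}

We assume from now on that there is a common frame, and that $S$ is not of form (1) or (2). In particular, no term has order two. For $s\in G$ let $\theta(s)$ be the level of $2s$. We use the same letters for elements of $\hG$ and for their images.

An edge with sum $u$ forms a rigid couple with every other edge. It follows that the list of an occupied class is of one of three kinds.
\begin{itemize}
\item \emph{Upper:} the sum of any two members is upper. All members have $\theta=1$ and are congruent modulo $\la u\ra$. In a bounded frame, their differences lie in $[1-m,m-1]u$.
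\item \emph{Lower:} the members are $g,\dots,g,z$, where $2g=u$; possibly $z=g$.
\item \emph{Mixed:} the members are $f,\dots,f,u-f$, where $\theta(f)=1$.
\end{itemize}
A pair $f(u-f)$ from a mixed list is called \emph{skew}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Suppose that $\s(Q)=u$ in some standard decomposition. Then $U$ is constant. If the class of $q_i$ is not constant, then every pair in another class is $\rho\rho$, where $\rho$ is the virtual member not involving $q_i$.
\item Suppose that $\s(Q)$ is upper in every standard decomposition. Then skew pairs lie in even classes. An occupied odd class either has an upper list, or is constant with a lower list.
\item There is a pair $gg$ with $2g=u$, and there is an upper or a mixed list.
\item The occupied classes are not all among those of $q_i$, $q_j$ and $q_i+q_j$, for any $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
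(1) All lists are rigid. Replace $q_i$ by a different term of its class, and let the virtual member $\zeta$ of another list become $\zeta'$. If a pair $pp'$ of that list is not $\rho\rho$, then $\zeta$ equals two of $p,p',\rho$. The new list has two members with sum $u$, so it is rigid as well. Hence $\zeta'$ equals two of $p,p',\rho$, which is absurd. It follows that the lists are rigid in every standard decomposition.

(2) In the excluded situations, a switch produces a quadruple with sum $u$.

(3) There are at least two pairs with sum $u$. If $\s(Q)=u$, each of them has equal terms. If $\s(Q)$ is always upper and all these pairs are skew, then all three even lists are mixed. Then $2q_1=\dots=2q_4$ and $2\theta(q_i)=1$, so no odd class is occupied. All upper blocks then have sum $\s(Q)$, which is impossible. Next, suppose all lists are lower. Then $\s(Q)=u$, and at least four classes contain a pair $gz$ with $z\ne g$. One of them is odd, contradicting (1).

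(4) Otherwise, all terms but two lie in $K=\la q_i,q_j,H\ra$. By (3), $2K=H$. So $G=K\oplus C_2$, and $S$ has form (1).
\end{proof}

Thus, if $\s(Q)=u$, the virtual members of an occupied class have $\theta\in\{0,\pm1\}$, and $\sum\theta(q_i)=0$. If $\s(Q)$ is always upper, they have $\theta\in\{0,1,2\}$, we have $\sum\theta(q_i)=2$, and $\theta(q_i)\in\{0,1\}$ whenever the class of $q_i$ is occupied.

For exceptional $U$, a non-rigid couple consists of two edges with sum $v-u$, and switching it non-trivially destroys exceptionality. This gives the following remark.
\begin{itemize}
\item[$(\ddagger)$] Fix some blocks of a standard decomposition, with sums in $\{u,v\}$. If $U$ is exceptional for every decomposition containing them, then all lists of this standard decomposition are rigid.
\end{itemize}

\begin{lemma}\label{coset}
Let the frame be bounded and $2g=u$. Let $W$ be a sequence in a coset of $\la g\ra$, with terms satisfying $\theta=1$. Suppose any two terms $p,p'$ have sum $v-x(p,p')g$ with $x(p,p')\in[0,2m-1]$. Then there are $h$ with $2h=v$ and integers $y(p)$ such that $p=h+y(p)g$ and $y(p)+y(p')=-x(p,p')$.

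If $|W|\ge3$, then $|y(p)-y(p')|<2m$. If $W=pp'$ and $p-p'=dg$, we may prescribe $y(p)-y(p')=d$. If $W=p$, we may change $y(p)$ by any multiple of $\ord u$.
\end{lemma}

\begin{proof}
Let $|W|\ge3$. As $\ord g\ge4m$, we have $x(p_1,p_2)+x(p_3,p_4)=x(p_1,p_3)+x(p_2,p_4)$ for any four terms. So $2y(p_1)=x(p_2,p_3)-x(p_1,p_2)-x(p_1,p_3)$ is well defined. This number is even because $2p_1-v\in H$ and $g\notin H$. Put $h=p_1-y(p_1)g$. The other assertions are immediate.
\end{proof}

We call a common frame \emph{flat} if some standard decomposition has no skew pair and has $Q=tt'q_3q_4$ with $\theta$-values $(0,0,1,1)$.

\begin{lemma}\label{flat}
If there is a flat frame, then $S$ has form (3) or (4), except possibly in the following situation: $U$ is constant and exceptional, every quadruple has sum $v$, and the class of $t+t'$ is unoccupied.
\end{lemma}

\begin{proof}
Lower lists can occur only for the classes of $t$, $t'$ and $t+t'$. If the last one occurs together with one of the others, then $t$ or $t'$ has order two. So $S=TW_0W_1$, where $2g=u$ and one of the following holds:
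\begin{enumerate}
\item[(a)] $t'=g$ and $T=g^{A-1}t$;
\item[(b)] $t'=g$, $2t=u$, and $T=g^it^j$ with $i,j\ge3$ odd;
\item[(c)] $t'=g-t$ and $T=g^{A-2}t(g-t)$.
\end{enumerate}
Here $W_0$ and $W_1$ lie in the cosets $q_3+\la g\ra$ and $q_3+t+\la g\ra$. Their lengths are odd in (a) and (b). In (c) they are even, and positive by Lemma~\ref{basic}(4). Since $2t\in\la u\ra$, we obtain S1 or S2 if the frame is free. Let it be bounded.

Consider a core $pp'tt'$ whose sum $\eta$ is not upper. It has level one. By Lemma~\ref{X}(2), $\eta\in u+\la v\ra$, and the three blocks involved have sum $v$. So, say, $p=t'+q_3=t+q_4$ and $p'=t+q_3=t'+q_4$. This gives $2t=2t'$ and $\eta=v+2t$. In case (c) we get $4t=u$, which contradicts $2t\in u+\la v\ra$.

In cases (a) and (b) we get $\eta=u+v$. So $U$ is exceptional whenever the three blocks are present. Moreover $2q_3=v-u$, and the triples containing $p$ and $t'$ show that the terms in the class of $q_3$ lie in $q_3-[0,m-1]u$. As pairs in this class have sum $v$ or $v-u$, the class is constant. The same holds for $q_4$. By $(\ddagger)$ we are in the excluded situation.

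We may thus assume that these cores have upper sums. Any two terms of one $W_i$ have, possibly after adding $g$, the sum of a block or of such a core. So Lemma~\ref{coset} applies to $W_0$ and to $W_1$. It yields elements $h$ and $h+e$, where $e$ has order two, and integers $y(p)$. For $s\in\{t,t'\}\setminus\{g\}$ and $p_i\mid W_i$ write
\[s+p_0+p_1=v-x(s,p_0,p_1)g.\]
By the same reasoning and Lemma~\ref{X}(2), we can take $x(s,p_0,p_1)\in[0,2m-1]$, or else we are in case (c) and $x(s,p_0,p_1)\equiv-1\pmod{2m}$.

\emph{Cases (a) and (b).} The number $x(t,p_0,p_1)+y(p_0)+y(p_1)$ is constant modulo $\ord g$. It changes by less than $4m$ when one $p_i$ is changed. So it is a constant $-c$, and $t=cg+e$. In case (a), this lifts $S$ to a sequence as in S1 in which the blocks have sums $2g$ and $2h-2x_ig$. A subsequence with sum in $2\hG$ consists of copies of $g$, pairs from the $W_i$, and at most one triple $tp_0p_1$. So $(*)$ holds.

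In case (b) we have $c\equiv1\pmod{\ord u}$, and the same argument applies if $c=1$. This can be arranged if some $|W_i|=1$. Otherwise, take one pair of the decomposition from each $W_i$ and add the equations for two disjoint triples. This gives $2c\in[2-4m,2m-2]$. So $c\ne1$ forces $c=1-2m$ and $\ord u=2m$, and hence $a=1$. Then $y(p_0)+y(p_1)\ge0$ for all $p_0,p_1$, while the corresponding sums within each $W_i$ are non-positive. Therefore all $y(p)$ vanish, and $W_0W_1$ consists of an odd number of copies of each of $h$ and $h+e$. As $2mg\in\la h\ra$, the sequence $S$ is as in S1 for the free frame $(v,u)$.

\emph{Case (c).} Suppose some $x(s,p_0,p_1)$ cannot be taken in $[-1,2m-1]$. Adding to it an integer $d$ with $0<|d|<2m$ gives a value that is not allowed. So each $W_i$ of length at least three is constant. Since $W_0$ contains $q_3\ne q_4$, we get $S=g^{A-2}h^{B-2}Q$ for a suitable $h$. This is form (3).

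Otherwise, take all these numbers in $[-1,2m-1]$. As before, $x(t,p_0,p_1)+y(p_0)+y(p_1)$ is a constant $-c$; if some $|W_i|=2$, we use the freedom in Lemma~\ref{coset} to arrange this. For disjoint choices $p_0,p_1$ and $p_0',p_1'$ we have
\[x(t,p_0,p_1)+x(g-t,p_0',p_1')=x(p_0,p_0')+x(p_1,p_1')-1,\]
because the two sides are congruent modulo $\ord g$ and differ by less than $4m$. So the lift $t=cg+e$ also reproduces the numbers $x(g-t,p_0',p_1')$. We obtain S2, and $(*)$ follows as in (a), since a triple now contributes at most $1$ to the $g$-coefficient.
\end{proof}

If $U$ is constant and special, then both of its frames are common. For the second frame, $u'$ has level zero, and $u$ and $w$ have level one. We will often conclude by noting that this frame is flat.

\begin{lemma}\label{evenlower}
Suppose that $\s(Q)$ is always upper, that $Q=tt'q_3q_4$ has $\theta$-values $(0,0,1,1)$, and that the class of $t+t'$ is occupied. Then $S$ has form (3) or (4).
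\end{lemma}

\begin{proof}
We have $t'=g-t$, where $gg$ is a pair with $2g=u$. By Lemma~\ref{flat} we may assume that there is a skew pair $p(u-p)$. Then $Q=t(g-t)(p-t)(p-g+t)$ for every choice of $Q$, so the odd classes are constant. Let $\rho=p-g+2t$ and $\rho'=p+g-2t$ be the virtual members of the third even class. Adding $g+(u-p)$ to them shows that $u+2t$ and $2u-2t$ lie in $X(u^2\s(Q))$.

Since $2t\notin\{0,u\}$, Lemma~\ref{X}(1) shows that the frame is bounded. By Lemma~\ref{X}(6), we may assume $2t\in mH$, and we get $\s(Q)=v-(m-1)u$. So $U$ is of type I with $u'=v$.

Suppose the third even list is upper. Applying Lemma~\ref{X}(6) to $g+(u-p)+x$ shows that each real member $x$ is congruent to $\rho$ or $\rho'$ modulo $mH$, and hence equal to it. Since $\rho+\rho'\ne v$ and $2\rho\ne2\rho'$, only one of these values occurs. So all lists are rigid, and $U$ is constant. For the base $v$, the quadruple has $\theta$-values $(0,1,1,0)$ and there is no skew pair. Lemma~\ref{flat} applies.
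\end{proof}

The next lemma will provide the charts for S4--S11. Suppose that $S$ is written as in one of these rows, with elements of $G$, where $2g=u$, $\theta(f)=\theta(f')=1$, and $g,f,f'$ generate $G/H$. In S4 we put $f'=f+e$. The \emph{formal sum} of a subsequence is computed by treating $g,f,f',z$ as independent symbols. The exceptions are the relation $f'=f+e$ in S4, and the relation $f-f'=g+e$ in S5 and S6 when this term is repeated; here $2e=0$.

\begin{lemma}\label{lift}
In this situation, suppose that the following hold.
\begin{itemize}
\item Blocks with sum $u$ have formal sum $2g$.
\item Upper blocks not containing $z$ have formal sum $2p$, with $p$ in the set allowed for $W$.
\item At most two even classes are occupied, and the formal sum of each core is a subsum of the formal sums of the three blocks containing it.
\end{itemize}
Then $S$ has form (4).
\end{lemma}

\begin{proof}
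Choose integers $x,x'$ with $2f=v-xu$ and $2f'=v-x'u$, respecting the relation between $f$ and $f'$ if there is one. Then $h=f+xg$ and $e=f'+x'g-h$ define a chart and a lift $\hS$. In S9 and S10, $gz$ will be an upper block, so $z\in2h+\la g\ra$. This suffices for a free frame.

Let the frame be bounded. The formal sums that depend on one parameter $x$ or $x'$ differ by at most $4g$, and $\ord u>m+1$. So we can choose $x,x'$ such that each upper block not containing $z$ has a lifted sum in $2h-[0,m-1]2g$. Lift $z$ so that $\s(\hS)=(A-2m)g+Bh$. As $\sum x_i=m-1$ in every decomposition, the blocks containing $z$ then have this property too.

Let $R\mid S$ have sum in $H$. There is a standard decomposition in which $R$ splits no pair in an odd class and at most one pair in each even class. So $R$ is a product of pairs and of at most one quadruple, triple or core. Its lifted sum is therefore that of some blocks of one decomposition, and $(*)$ follows.
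\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

We distinguish three cases.

\medskip
\textbf{Case 1: no odd class is occupied.} Let $\kappa_1,\kappa_2,\kappa_3$ be the classes of $q_1+q_2$, $q_1+q_3$, $q_1+q_4$. We may assume that $\kappa_1$ contains a pair $gg$, where $2g=u$ and $g=q_1+q_2$.

\emph{1.1.} Let $\s(Q)=u$, so that $U$ is constant. If $U$ is special, we pass to the other frame, for which $\s(Q)$ is upper. Suppose it is not special. Then all three even classes are occupied, and a most frequent upper term is the sum of a pair $ff$, say in $\kappa_2$. The class $\kappa_3$ has a virtual member $x$ with $\theta(x)\in\{0,-1\}$. Since also $g=q_3+q_4$, we can label $Q$ so that $f=q_1+q_3$ and $x=q_1+q_4$. Then $g+f+x=u+2q_1$ lies in $X(u^2(2f))$, and $2\theta(q_1)\in\{1,0\}$. By Lemma~\ref{X}(3), $2q_1\in\{0,u\}$. So $q_1$ or $q_2$ has order two, a contradiction.

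\emph{1.2.} Let $\s(Q)$ be upper, and let a second list be lower, with a pair $g'g'$. The remaining list is then upper, since otherwise all upper terms would be equal. For each of its members $x$, the double of $g+g'+x$ has level one. By Lemma~\ref{X}(3), $U$ is special for every matching of this list. So the list is rigid by Lemma~\ref{adjacent}, and $U$ is constant of type I. There is a pair $hh$ with $2h=u'$.

If $\s(Q)=u'$, then $h+(u'-g)+g'\in X(uu'^2)$ has double $3u'$. This contradicts Lemma~\ref{X}(5). So $\s(Q)=w$. We pass to the base $u'$, for which only one list is lower.

\emph{1.3.} Let $\s(Q)$ be upper, and let only the list of $\kappa_1$ be lower. By Lemma~\ref{evenlower}, it suffices to show that $\theta(q_1)=0$. If $x\equiv q_1+q_3$ and $y\equiv q_1+q_4$ modulo $\la u\ra$, then $g+x+y$ has level $1+\theta(q_1)$. So it suffices to find such a sum of level one.

Suppose an upper list, say that of $\kappa_2$, has distinct real members $x,x'$. Apply Lemma~\ref{X}(4) to the blocks $gg$, $xx'$, $Q$, with $y=q_1+q_4$. The exception there would force $x=x'$, so we are done.

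Hence we may assume that the real members of each upper list are equal. As the upper terms of $U$ are not all equal, we may assume that the list of $\kappa_2$ is upper, with pairs $xx$ and a virtual member $\rho\ne x$. If $\kappa_3$ is unoccupied, then $S$ has form (3).

If $\kappa_3$ contains an upper pair $yy$, apply Lemma~\ref{X}(4) to $gg$, $yy$, and the triple with sum $x+\rho$. We are done unless $U$ is exceptional and $x+\rho=2y=v$. Then $2x=v-u$ and $\s(Q)=v$, so all lists are rigid and $U$ is constant. Pass to the free frame with base $v-u$. There only one list is lower, both other classes contain upper pairs, and the exception cannot occur.

Finally, if $\kappa_3$ contains only a skew pair, then $U$ is of type I with $\s(Q)=w$. It is constant by Lemma~\ref{K}. For the base $u'=2x$, only one list is lower, and the list of $\kappa_3$ is upper with distinct real members. This situation was settled above.

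\medskip
In the remaining cases some odd class is occupied. We choose the common frame to be free if possible. By the proof of Lemma~\ref{special}, this has the following consequence.
\begin{itemize}
\item[$(\dagger)$] If the frame is bounded and $U$ is constant, then $U$ is not exceptional and all $x_i\le am-2$.
\end{itemize}
In particular, the exception in Lemma~\ref{flat} does not occur for this frame. Whenever we pass to a second, flat frame below, $U$ will be of type I or $\s(Q)\ne w$. So the exception does not occur there either.

\medskip
\textbf{Case 2: $\s(Q)=u$ for some standard decomposition.} Then $U$ is constant. Each pair is either $yy$, where $y$ is a subsum of $Q$ with $2y=u$ or $\theta(y)=1$, or it is $gz$, where $g$ is a subsum of $Q$ with $2g=u$ and $z\ne g$. So the first two conditions of Lemma~\ref{lift} will be evident. We mention cores only when two even classes can be occupied. By $(\dagger)$ and Lemma~\ref{X}(1):
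\begin{equation}\label{over}
\begin{gathered}(\alpha+1)u\notin X(E),\text{ if $E$ contains exactly $\alpha\le2$ copies of $u$}\\ \text{and no upper term three times.}\end{gathered}
\end{equation}

\emph{2.1. Some odd list is lower}, say $q_1=g$. If the class of $q_i$ or of $g+q_i$ is occupied, for $i\ge2$, then $\theta(q_i)\in\{0,\pm1\}$. By Lemma~\ref{basic}(3) and (4), up to order the other three terms have $\theta$-values $(0,-1,1)$, $(1,1,-2)$ or $(-1,-1,2)$.

Let $Q=g\,t\,(g-f)f'$ with $t=f-f'$. The class of $g+t$ is unoccupied, since $2t\ne0$. The class of $t$ is occupied only if $2t=u$. If there is no pair containing a $z$, we obtain S5. The two possible even classes contain $f$ and $f'+g$. The core $f(f'+g)gt$ has formal sum $2f+2g$, as Lemma~\ref{lift} requires. If there is such a pair, we may assume that it lies in the class of $g$. Lemma~\ref{basic}(1) then gives S6.

Let $Q=gff'(g-f-f')$. If there is a pair $gz$, Lemma~\ref{basic}(1) gives S9. Otherwise, $f+g$ and $f'+g$ do not both occur, by \eqref{over} applied to $g+(g-f-f')+(f+g)+(f'+g)=2u$. We obtain S7.

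Let $Q=g(g-f)(g-f')(f+f'-g)$. A pair $(f+g)^2$ would exclude $f'$ and $f'+g$ by Lemma~\ref{basic}(1), contradicting Lemma~\ref{basic}(4). The same holds for $(f'+g)^2$. So both $ff$ and $f'f'$ occur. If there were a pair $gz$, the sums of these three pairs would not all be equal, and $g+g+(g-f)+(g-f')+f+f'=2u$ would contradict \eqref{over}. We obtain S11. The core $ff'(g-f)(g-f')$ has formal sum $2g$.

\emph{2.2. No odd list is lower.} Then $Q=f(g-f)t(g-t)$, where $gg$ is a pair with sum $u$, and $ff$ or $(f+g)^2$ is an upper pair. By Lemma~\ref{basic}(4), we may assume $\theta(t)\in\{0,1,2\}$.

Let $\theta(t)=0$. We may assume that $(f+t)^2$ is a pair. Then $g+(f+t)+(g-f)+t=u+2t$ lies in $X(u^2(2f+2t))$. One of $2f$, $2f+u$ is a term of $U$. So, in the bounded case, $(\dagger)$ gives $u+2t\in[3-am,am]u$. By Lemma~\ref{X}(1), $2t\in\{0,u\}$, a contradiction.

Let $\theta(t)=1$, and write $t=f'$. By Lemma~\ref{basic}(1), a pair $(f+g)^2$ excludes $(f'+g)^2$ and all pairs containing a $z$, and symmetrically. If no other even class is occupied, we obtain S8 or S10. Otherwise that class is lower, with $g'=g+f-f'$ and $2f=2f'$. Pairs $gz$ and $g'z'$ do not both occur, by \eqref{over} applied to $g+g'+(g-f)+(g-f')+2f=2u$. So $U$ is special with $u'=2f$, and this frame is flat.

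Let $\theta(t)=2$. We may assume that $f'f'$ is a pair, where $f'=t+g-f$. Thus
\[Q=f(g-f)(f+f'-g)(2g-f-f').\]
By Lemma~\ref{basic}(1), $(f+g)^2$ is not a pair, so $ff$ is. The third even class could be occupied only if $m'=4$, by $f''=3g-2f-f'$. Then $2f,2f',2f''$ are not all equal, and $g+f'+f''+2f=2u$ contradicts \eqref{over}.

The core $gf'(g-f)(2g-f-f')$ has sum $2u-2f$. Adding $ff$ and using \eqref{over} excludes a pair $gz$. If there are two pairs $f'f'$, adding the second one and using Lemma~\ref{X}(1) and $(\dagger)$ gives $2f'-2f\in\{-u,0\}$. In any case $U$ is special, with $\{2f,2f'\}=\{u',w\}$. The frame with base $u'$ is flat.

\medskip
\textbf{Case 3: $\s(Q)$ is always upper.} We first determine the $\theta$-values, using Lemma~\ref{basic}(3) and (4).

If an odd list is lower, we may assume $\theta(q_1)=0$, $\theta(q_2)=1$ and $\theta(q_3)\in\{0,1,2\}$. Otherwise an even list is lower and an odd list is upper. The values are then $(1,-1,j,2-j)$ or $(j,-j,1,1)$, and we may assume $j\in\{0,\pm1\}$. Up to order, this leaves
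\[(0,0,1,1),\qquad(-1,1,0,2),\qquad(-1,1,1,1),\qquad(1,-1,-1,3).\]
For the second and third patterns, an even list is lower. The fourth arises only with two lower even lists. We use the following assertion.

\medskip\noindent
\textbf{Assertion.} \emph{Let $\kappa$ be a class with an upper list. Suppose that all other odd classes are constant, and that every other occupied even class contains a pair with sum $u$. Let $\rho$ be a virtual member of $\kappa$; if $\kappa$ is odd, let it be the sum of three terms. Let $\alpha\in\{1,2\}$. Suppose that for each term $x$ in $\kappa$, the element $2u+x-\rho$ is the sum of a core within three blocks, exactly $\alpha$ of which have sum $u$. Then each $x$ lies in $\{\rho-u,\rho\}$, and $x=\rho-u$ if $\alpha=1$.}

\smallskip\noindent
\emph{Proof.} For a free frame this is Lemma~\ref{X}(1). In a bounded frame, $2u+x-\rho\in[3-m,m+1]u$. The list of $\kappa$ does not depend on the decomposition, and all other lists are rigid. So $U$ is constant if this list is rigid. The exceptional alternative in Lemma~\ref{X}(1) is thus excluded by $(\ddagger)$ and $(\dagger)$.

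It remains to exclude $a=1$ and $x=\rho+(m-1)u$. In that case each further member $x'$ satisfies $x'+x=v$, so these members are all equal. One of them is a term of $S$, so $x'\in\{\rho-u,\rho,x\}$. The first value is too far from $x$. So the list is rigid, and $v-(m-1)u$ occurs in $U$. This contradicts $(\dagger)$. \qed

\medskip
\emph{3.1. The pattern $(0,0,1,1)$.} By Lemmas~\ref{flat} and~\ref{evenlower}, we may assume that there is a skew pair and that no even list is lower. The skew pair forces the odd classes to be constant. We can write $Q=g\,t\,f\,(f'+g)$ with $t=f-f'$, where $gg$ is a pair and $(f+g)(g-f)$ is skew. The other even class $\kappa$ that may be occupied has virtual members $f+t$ and $\rho=f'+2g$.

If its list is upper, then each $x$ in $\kappa$ gives the core $(g-f)xgt$, with sum $2u+x-\rho$. By the Assertion, $x=f'$. So if the list is upper or $\kappa$ is unoccupied, we obtain S5 by Lemma~\ref{lift}. The upper blocks have formal sums among $2f$, $2f+2g$, $2f'$, $2f'+2g$. The cores containing $g$ and $t$ have formal sum $2g$ or $2f+2g=\s(Q)$.

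If the list is mixed, then $2t=u$ and $U$ is constant. The core $(g-f)(u-f-t)gt$ has sum $2u-2f$. An upper pair in an even class would have sum $2f+u$, and would complete this to $3u$. This contradicts Lemma~\ref{X}(1) and $(\dagger)$. So all upper pairs lie in odd classes and have sum $2f$. Thus $U$ is of type I, and the frame with base $2f$ is flat.

\emph{3.2. The pattern $(-1,1,0,2)$.} Here $Q=(g-f)f\,t\,z$, where $gg$ is a pair with sum $u$. The only other classes that can be occupied are those of $f$, of $t$ (if $2t=u$), and the class $\kappa$ of $\rho=f+t$. All odd classes are constant. Put $f'=f-t$.

Let $x$ be a term of an upper pair in $\kappa$. The core $gx(g-f)t$ has sum $u+x-f'$. If $t$ is repeated, this equals $2u+x-\rho$. Otherwise $f$ is repeated, and it equals $u+(x+\rho)-2f$, which lies in $[2-m,m]u$ in the bounded case. For an upper list, the Assertion, or Lemma~\ref{X}(1) with $(\ddagger)$ and $(\dagger)$, gives $x=f'$. So if the list is upper or $\kappa$ is unoccupied, we obtain S6 by Lemma~\ref{lift}. The upper blocks without $z$ have formal sum $2f$ or $2f'$, and the above core has formal sum $2g$.

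If the list is mixed, then $U$ is constant. An upper pair in $\kappa$ would have $x=\rho$. Lemma~\ref{X}(1) and $(\dagger)$ would again give $x=f'$, that is, $2t=0$. So all upper pairs equal $ff$. Then $U$ is of type I with $w=2f+2t$, and the frame with base $2f$ is flat.

\emph{3.3. The pattern $(-1,1,1,1)$.} All occupied even classes have lower lists. We may write $Q=(g-f)fq_3q_4$, where $gg$ is a pair with sum $u$. The class of $f$ is constant.

Suppose that no other even class is occupied. The terms in the classes of $q_3$ and $q_4$ lie in one coset of $\la g\ra$, and any two of them form an upper block, possibly together with $g$. This gives S3. In the bounded case, lift these terms by Lemma~\ref{coset}. If $f$ is repeated, lift it so that $2f\in2h-[0,m-1]2g$. Then $(*)$ holds as in the proof of Lemma~\ref{lift}.

Otherwise we may assume that $g'=g-f+q_3$ is repeated. Then $e=g'-g$ has order two, and the class of $q_3=f+e$ is constant. If the class of $q_4$ is unoccupied, then all upper pairs have sum $2f$. So $U$ is constant of type I, and the frame with base $2f$ is flat. If it is occupied, each of its terms $x$ gives the core $gg'(g-f)x$, with sum $2u+x-\rho$, where $\rho=f+e+g$. By the Assertion, $x=f+e\pm g$. In particular $2x\ne2f$, so the third even class is unoccupied. We obtain S4 by Lemma~\ref{lift}; the above cores have formal sum $2g$ or $4g$.

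\emph{3.4. The pattern $(1,-1,-1,3)$.} Here $Q=f(g-f)(g'-f)q_4$ with $2g=2g'=u$, and every upper pair equals $ff$. So $U$ is constant of type I, and the frame with base $2f$ is flat.

\medskip
In every case $S$ has one of the forms (1)--(4). This proves Theorem~\ref{main}. \qed

\end{document}
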